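# Global stabilisation of a rigid robot by linear position feedback requires a negative imaginary controller

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which linear controllers, fed with joint positions, can globally stabilise a fixed rigid robot from an open family of three-joint arms. The family contains a spherical wrist with an asymmetric payload. The controller must have negative imaginary frequency response and a finite, symmetric, negative semidefinite DC gain. The strict versions of these conditions, together with uniqueness of the equilibrium, are sufficient. A violation of the frequency condition at a single frequency produces exponentially growing solutions. Consequently, no linear position-feedback controller of any order globally regulates these robots under an uncompensated constant load, and no strictly proper controller globally stabilises them. In particular, the semiglobal stability of the PI²D regulator cannot be improved to global stability. An example gives the exact gain boundary for a leaky integrator.

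### Notation

Let $\mathscr{RH}_\infty$ denote the proper, stable, real-rational transfer matrices. Let $A^T$ and $A^*$ denote the transpose and the conjugate transpose of $A$, and let $j=\sqrt{-1}$. A real-rational matrix $G$ is *positive real* if, for $\Re s>0$, it is analytic and $G(s)+G(s)^*\ge0$. A system is *ultimately bounded* if there is one bounded set in which every solution eventually remains. GAS stands for globally asymptotically stable.

## I. INTRODUCTION

Consider a rigid robot with three revolute joints,
$$\dot q=\partial_pH,\qquad \dot p=-\partial_qH-g(q)+u,\qquad H=\tfrac12p^TM(q)^{-1}p, \tag{1}$$
in positive feedback with a linear controller
$$\dot x=Ax+Bq,\qquad u=Cx+Dq. \tag{2}$$
Here $q\in\mathbb R^3$ is the joint position error, and (2) is a minimal realisation of $K(s)=C(sI-A)^{-1}B+D$. The inertia matrix $M(q)>0$ is smooth and $2\pi$-periodic. As for every serial arm, it does not depend on $q_1$. The first axis is vertical, so $g=\nabla U$ with $U(q)=U_0(q_2,q_3)-u_0^Tq$, where $U_0$ is smooth and periodic and $u_0$ is a constant load.

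The question is which $K$ make this loop globally stable. A proportional term with a filtered derivative does so when gravity is compensated [1]. When the load is unknown, integral action is needed, and the linear PI²D regulator of Ortega, Loría and Kelly [2] is proved only to be semiglobally stable. Global results have been obtained by leaving the linear time-invariant class, either by limiting the integrated signal [3] or by switching the integrator on after a transient [4]. This leaves open whether some linear position-feedback controller, perhaps of high order, regulates globally.

The closest work is that of Zhao, Zhu and Guo [5] on the classical PID law with an ideal derivative. They prove global regulation for one joint. For several joints, they construct a model satisfying the standard structural assumptions for which no triple of scalar gains works. That result concerns a three-parameter family using velocity measurements. It does not decide what dynamic compensation can achieve.

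Our starting point is the theorem of Lanzon and Petersen [6] on negative imaginary systems. Its idea is that, when forces and position measurements are co-located, the sign of $j[K(j\omega)-K(j\omega)^*]$ governs the flow of energy, and what remains of the stability question is decided at zero frequency. This idea has been extended to give sufficient conditions for nonlinear plants [7]. We use it to prove necessity. A fast-moving robot can generate inertial forces much larger than any torque of a linear controller. If its free motion is rich enough, it can follow a large sinusoid of any frequency and direction, provided only that the controller supplies energy on average. It can therefore find any frequency at which the sign is wrong.

The paper makes three contributions: (a) it proves that the negative imaginary property and a DC gain condition are necessary for global stabilisation of a single robot, among all controllers (2); (b) it shows that this applies to an open set of physical serial arms; and (c) it concludes that global regulation by linear position feedback under an unknown load is impossible for these arms.

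Two ideas come from Hamiltonian dynamics. Gaining energy by switching between hyperbolic orbits goes back to Mather and was developed in [8], [9] for externally forced systems. Here the forcing is generated by feedback from the motion itself. Building chaotic motion from nondegenerate arcs that join near-singular points is in the spirit of [10].

## II. SOME TECHNICAL RESULTS

This section prepares four lemmas for the main theorem. Following [6], let $\mathscr C$ be the set of $K\in\mathscr{RH}_\infty$ such that
$$j[K(j\omega)-K(j\omega)^*]\ge0\qquad\forall\,\omega\in(0,\infty), \tag{3}$$
and let $\mathscr C_s$ be the subset on which the inequality is strict.

Write $v=\sqrt{2H}$ for the speed of the robot. Then $\frac{d}{dt}\frac12v^2=\dot q^T(u-g)$. It follows that $(q,v,x)$ grows at most exponentially, so all solutions exist for $t\ge0$.

The first lemma is the sufficiency half of the theory. Results of this kind are known [1], [7], and a proof is included for completeness.

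**Lemma 1.** *Let $K\in\mathscr C$ and $K(0)<0$. Then all solutions of (1), (2) are bounded. If moreover $K\in\mathscr C_s$ and $K(0)q=g(q)$ has exactly one solution, then the loop is GAS.*

*Proof.* By [6, Lemma 1], $D=D^T$ and there is $Y>0$ with $AY+YA^T\le0$ and $B=-AYC^T$. Hence $K(0)=D+CYC^T$. With $z=x-YC^Tq$ we have
$$\dot z=Az-YC^T\dot q,\qquad u=Cz+K(0)q.$$
Choose $N$ with $2N^TN=-(Y^{-1}A+A^TY^{-1})$, and put $Q=\frac12z^TY^{-1}z-\frac12q^TK(0)q$. Then
$$\dot Q=-\dot q^Tu-|Nz|^2.$$
So $V=H+U+Q$ is radially unbounded and $\dot V=-|Nz|^2$. This proves boundedness.

The transfer matrix from $\dot q$ to $Nz$ is $T(s)=-N(sI-A)^{-1}YC^T$. Averaging the identity for $\dot Q$ over a sinusoid gives $2\omega\,T(j\omega)^*T(j\omega)=j[K(j\omega)-K(j\omega)^*]$. For $K\in\mathscr C_s$, the matrix $T(j\omega)$ is therefore injective when $\omega\neq0$.

Take a solution that is bounded on $\mathbb R$ and has $Nz\equiv0$. The distributional Fourier transform of $\dot q$ is then supported at the origin. Thus $q$ is a bounded polynomial, hence constant, and $z=0$. By LaSalle's principle, every solution approaches the set of equilibria. If the equilibrium is unique, it is the strict global minimiser of $V$, and so it is also stable. ∎

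We next describe the robots to be studied. When $u=g=0$, both $p_1$ and $v$ are conserved. Take $p_1=0$ and $v=1$, drop $q_1$, and read $(q_2,q_3)$ modulo $2\pi$. This gives the *reduced flow* $m'=X(m)$ on a compact three-dimensional manifold $\mathcal M$. The joint velocity is a smooth function $\nu(m)\in\mathbb R^3$. The *drift* of a closed orbit is the integral of $\nu$ over one period.

Two hyperbolic closed orbits are *connected* if the unstable manifold of each meets the stable manifold of the other transversally. We call the robot **steerable** if its reduced flow has finitely many pairwise connected hyperbolic closed orbits $\Gamma_i$ whose drifts $d_i$ contain $0$ in the interior of their convex hull.

Three standard facts about hyperbolic closed orbits will be used [11, Ch. 6].

- **(H1)** Such orbits persist under small perturbations of the vector field, and compact parts of their stable and unstable manifolds vary continuously in $C^1$.
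- **(H2)** Under the return map, a curve transversal to the stable manifold accumulates in $C^1$ on the unstable manifold (the inclination lemma). In particular, being connected is transitive.
- **(H3)** A cycle of transversal heteroclinic orbits is followed once round, with extra turns near its closed orbits, by a hyperbolic closed orbit connected to them (the Birkhoff–Smale theorem).

The second lemma shows that a suitable initial condition keeps the accumulated displacement of a steerable robot bounded, even when the dynamics are perturbed and coupled to slow variables.

**Lemma 2.** *Let the robot be steerable. There is a smooth arc $\mathcal J\subset\mathcal M$ such that, for every $k$ and $E_0>0$, there are $\beta,E>0$ with the following property. Take a vector field on $\mathcal M\times\mathbb R^3\times\mathbb R^k$ that is within $\beta$, in the uniform $C^1$ norm, of*
$$m'=X(m),\qquad e'=\nu(m),\qquad y'=0. \tag{4}$$
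*Take any $y^0\in\mathbb R^k$ and any $e^0:\mathcal J\to\mathbb R^3$ of $C^1$ norm at most $E_0$. Then, for some $m\in\mathcal J$, the solution starting at $(m,e^0(m),y^0)$ satisfies $|e|\le E$ for all positive time.*

*Proof.* Choose $\kappa>0$ such that every unit vector $n$ has $n^Td_l\le-3\kappa$ for some $l$. For each $\Gamma_i$, take a local section $\Sigma_i$ with coordinates $(a,b)$ in which the local unstable and stable manifolds are $\{b=0\}$ and $\{a=0\}$.

Put $Z=(\iota e,y)$, where $0<\iota<\min(1,1/E_0)$. In the variables $(m,Z)$, the given field is within $O(\iota+\beta/\iota)$ of the product field $(X,0)$ in $C^1$. An *$i$-curve* is a $C^1$ graph $a\mapsto(a,b(a),Z(a))$ in $\Sigma_i\times\mathbb R^{3+k}$, defined for $|a|\le\eta$, with
$$|b|\le\eta,\qquad |db/da|\le1,\qquad |dZ/da|\le1 .$$
We choose $\eta$ small first, then $\iota$, then $\beta$.

*(a) Turns and transitions.* Consider first the product field. The return map of $\Gamma_i$ expands $a$, contracts $b$ and fixes $Z$. For small $\eta$, it therefore maps every $i$-curve to a graph that extends beyond $|a|\le\eta$ and satisfies the three inequalities with a uniform margin. Repeating this, and restricting to $|a|\le\eta$ each time, makes $b$, $db/da$ and $dZ/da$ tend to zero, uniformly over all $i$-curves.

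Let $l\ne i$. By transversality and (H2), the flow carries a subarc of $\{b=0,\ |a|<\eta\}\subset\Sigma_i$ onto a graph in $\Sigma_l$ over $|a|\le2\eta$, with $|b|\le\eta/2$ and $|db/da|\le1/2$. Precede this passage by a sufficiently large fixed number of turns around $\Gamma_i$. The resulting map carries a subarc of every $i$-curve onto an $l$-curve, again with uniform margins.

Only finitely many maps are involved, and each is a passage of bounded duration. For small $\iota$ and $\beta/\iota$, the same conclusions therefore hold for the given field. For small $\eta$, $\iota$ and $\beta/\iota$, each turn around $\Gamma_l$ also changes $e$ by $d_l$, with an error of at most $\kappa$. Each transition changes $e$ by at most a constant $c_0$.

*(b) Choosing the itinerary.* Fix an integer $n_0\ge1$ with $n_0\kappa\ge c_0$. Given an $i$-curve, let $e_*$ be the value of $e$ at $a=0$. Choose $l$ with $e_*^Td_l\le-3\kappa|e_*|$. Pass to an $l$-curve if $l\neq i$, and then make $n_0$ turns around $\Gamma_l$. Call this a step.

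Along every orbit that completes the step, the increment $\Delta e$ satisfies $e_*^T\Delta e\le-n_0\kappa|e_*|$. At all times during the step, the increment is bounded by a constant $c_1$. Since $|e-e_*|\le\eta/\iota$ on the curve,
$$|e+\Delta e|^2\le|e|^2-2n_0\kappa|e_*|+2c_1\eta/\iota+c_1^2 .$$
Hence there is a constant $E_1$ such that the step does not increase $|e|$ when $|e_*|\ge E_1$. When $|e_*|<E_1$, the step ends with $|e|\le E_1+\eta/\iota+c_1$.

Let $\mathcal J=\{b=0,\ |a|\le\eta\}\subset\Sigma_1$. The prescribed initial data form a $1$-curve over $\mathcal J$. Successive steps select nested nonempty compact subarcs of $\mathcal J$. A point common to all of them has the required property, with $E=\max(E_0,\,E_1+\eta/\iota+c_1)+c_1$. ∎

The third lemma turns a failure of (3) into instability. The controller need not be stable.

**Lemma 3.** *Let the robot be steerable. Suppose (3) fails at some $\omega>0$ for which $j\omega$ is not a pole of $K$. Then there is $\lambda>0$ such that, for every large $R$, the loop has a solution with $q$ unbounded and $v(t)\ge R\exp(\lambda t)$ for all $t\ge0$.*

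*Proof.* There is $h\in\mathbb C^3$ with $\Im(h^*K(j\omega)h)>0$. Hence there is $\gamma>0$ such that
$$\Re\big(\bar s\,h^*K(s)h\big)\ge\gamma,\qquad s=\lambda+j\omega, \tag{5}$$
for all small $\lambda\ge0$. Below, $R\ge1$, and the constants $c_2,c_3,c_4$ do not depend on $\lambda$ or $R$.

*(a) Reference motion.* Put $w=R\exp(st)$ and
$$q_r=\Re(wh),\qquad x_r=\Re\big(w(sI-A)^{-1}Bh\big),\qquad u_r=\Re\big(wK(s)h\big).$$
These signals satisfy (2). Let $\tilde q,\tilde x,\tilde u$ denote the deviations of $q,x,u$ from them. Choose $L$ with $A+BL$ Hurwitz, and set $e=\tilde q-L\tilde x$. Then
$$\dot{\tilde x}=(A+BL)\tilde x+Be,\qquad \tilde u=(C+DL)\tilde x+De. \tag{6}$$
The gain $L$ serves only to select an initial condition. The controller is not changed.

*(b) The loop at high speed.* Let a prime denote $v^{-1}d/dt$, and put
$$\mu=1/v,\qquad \zeta=w/v,\qquad \hat p=p/v,\qquad \chi=\hat p_1,\qquad \nu=M^{-1}\hat p .$$
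For small $\chi$, radial projection of $(\hat p_2,\hat p_3)$ identifies $(q_2,q_3,\hat p)$, with the angles read modulo $2\pi$, smoothly with a pair $(m,\chi)$, where $m\in\mathcal M$. Define
$$f=(u-g)/v^2=\mu\,\Re(\zeta K(s)h)+\mu^2(\tilde u-g).$$
Then $v'=v\,\nu^Tf$ and $\hat p'=-\partial_qH(q,\hat p)+f-(\nu^Tf)\hat p$. The loop becomes the smooth autonomous system
$$\begin{aligned}
m'&=X(m)+O(|\chi|+|f|), & e'&=\nu-\Re(\zeta sh)-L\tilde x',\\
\tilde x'&=\mu[(A+BL)\tilde x+Be], & \zeta'&=\zeta(\mu s-\nu^Tf),\\
\chi'&=f_1-\chi\,\nu^Tf, & \mu'&=-\mu\,\nu^Tf .
\end{aligned} \tag{7}$$

We apply Lemma 2 with $y=(\tilde x,\zeta/\alpha,\chi/\alpha,\mu/\alpha)$, where $\alpha<1$ will be small. At $t=0$, take $\tilde x=0$, $p_1=0$, $q_1=q_{r,1}$ and $v=v_0$, with $v_0$ fixed below. For $m\in\mathcal J$, take a continuous lift of $(q_2,q_3)$ lying within a fixed distance of the corresponding components of $q_r(0)$. Then $y(0)$ does not depend on $m$, and $e^0=q(0)-q_r(0)$ has $C^1$ norm at most some $E_0$ independent of $R$ and $\lambda$.

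Let $\beta$ and $E$ be given by Lemma 2. By (6), the bound $|e|\le E$ implies $|\tilde x|\le E'$ for a constant $E'$. Consider the region
$$\mathcal Y:\quad |e|<E+1,\quad |\tilde x|<E'+1,\quad |\zeta|,|\chi|,|\mu|<\alpha .$$
On $2\mathcal Y$ we have $f=O(\alpha^2)$, and (7) differs from (4) by $O(\alpha)$ in the $C^1$ norm of the variables $(m,e,y)$. Multiply this difference by a fixed cutoff function of $(e,y)$ that equals $1$ on $\mathcal Y$ and vanishes outside $2\mathcal Y$. Fix $\alpha$ so that the result has norm at most $\beta/2$.

Lemma 2 now supplies an initial state of the loop whose solution satisfies $|e|\le E$ and $|\tilde x|\le E'$ for as long as it stays in $\mathcal Y$. It remains to show that it starts in $\mathcal Y$ and never leaves.

*(c) Energy balance.* While the solution is in $\mathcal Y$, the deviations $\tilde q$ and $\tilde u$ are bounded by constants. Define
$$\mathcal E=\tfrac12v^2-\tilde q^Tu_r-\tfrac14\Re\big(w^2h^TK(s)h\big),$$
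so that $|\mathcal E-\tfrac12v^2|\le c_2|w|^2$. Differentiating and using (5) gives
$$\dot{\mathcal E}=\tfrac12|w|^2\,\Re(\bar s\,h^*K(s)h)-\tilde q^T\dot u_r+\dot q^T(\tilde u-g)\ \ge\ \tfrac\gamma2|w|^2-c_3(|w|+v).$$
For fixed $\lambda$ and large $R$, we have $c_3(|w|+v)\le\frac\gamma8|w|^2+\lambda v^2$. So, with a spare term $\lambda v^2$, and provided $\lambda\le\gamma/(32c_2)$,
$$\dot{\mathcal E}\ \ge\ \tfrac{3\gamma}8|w|^2-2\lambda v^2\ \ge\ \tfrac\gamma4|w|^2-4\lambda\mathcal E .$$
The ratio $\varrho=\mathcal E/|w|^2$ thus obeys $\dot\varrho\ge\gamma/4-6\lambda\varrho$. Take $v_0^2=2R^2(\gamma/(24\lambda)+c_2)$. Then $\varrho\ge\gamma/(24\lambda)$ holds initially and persists, and so
$$v^2\ge\Big(\frac{\gamma}{12\lambda}-2c_2\Big)|w|^2. \tag{8}$$

Since $M$ does not depend on $q_1$, we have $\dot p_1=u_{r,1}+\tilde u_1-g_1$. Also $t\le|w|$ when $\lambda R\ge1$. Integration gives $|p_1|\le c_4|w|$.

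Now fix $\lambda$ so small that (8) implies $\max(1,c_4)|w|/v\le\alpha/2$, and take $R$ large. Then $|\zeta|,|\chi|,\mu\le\alpha/2$, both initially and for as long as the solution is in $\mathcal Y$. It can therefore never reach the boundary of $\mathcal Y$. Finally, $v\ge|w|$ and $q=q_r+O(1)$. ∎

Lemma 3 survives a sufficiently small viscous friction torque $-F\dot q$. This torque adds $-\mu F\nu$ to $f$, at most $\lambda v^2$ to the power loss, and $O(\|F\||w|)$ to $p_1$. The margins in the proof absorb all three.

The last lemma shows that steerable robots exist. Consider a spherical wrist with Euler angles $q=(\psi,\theta,\varphi)$. A shift of the origin of $q$ does not affect steerability. The payload has principal moments $(1-\delta,1,1)$ about the wrist centre, the first link has moment $\varepsilon^2$ about its axis, and the middle link is massless. Twice the kinetic energy is
$$(1-\delta)\Omega_1^2+\Omega_2^2+\Omega_3^2+\varepsilon^2\dot\psi^2, \tag{9}$$
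where
$$\Omega_1=\dot\psi\sin\theta\sin\varphi+\dot\theta\cos\varphi,\quad \Omega_2=\dot\psi\sin\theta\cos\varphi-\dot\theta\sin\varphi,\quad \Omega_3=\dot\psi\cos\theta+\dot\varphi .$$

**Lemma 4.** *For every small $\delta>0$ and every sufficiently small $\varepsilon>0$, depending on $\delta$, the wrist (9) is steerable. So is every three-joint serial arm whose geometric and inertial parameters are close enough to those of such a wrist.*

*Proof.* The second statement follows from the first by (H1). For the first, we connect the four motions at gimbal lock, in which the first and third joints counter-rotate.

*(a) The reduced Hamiltonian.* Put
$$\rho=\sqrt{\sin^2\theta+\varepsilon^2},\qquad \xi=\sin\theta/\rho,\qquad z=p_\varphi/\rho .$$
Expression (9) equals $\Omega_3^2+|a|^2-\delta(n^Ta)^2$, where $a=(\dot\theta,\rho\dot\psi)$ and $n=(\cos\varphi,\xi\sin\varphi)$. At $p_\psi=0$, the momenta dual to $(\Omega_3,a)$ are $(p_\varphi,p_\theta,-z\cos\theta)$. Hence
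$$2H=p_\theta^2+(1+\varepsilon^2)z^2+\delta\,\frac{(p_\theta\cos\varphi-z\xi\cos\theta\sin\varphi)^2}{1-\delta(\cos^2\varphi+\xi^2\sin^2\varphi)}. \tag{10}$$
This is invariant under $(\theta,p_\theta)\mapsto(-\theta,-p_\theta)$, under $(\theta,p_\theta)\mapsto(\pi-\theta,-p_\theta)$, and under $p\mapsto-p$.

There are four closed orbits $\Gamma_0^\pm$ and $\Gamma_\pi^\pm$, on which $\theta=0$ or $\pi$, $p_\theta=0$ and $\pm p_\varphi>0$. On them, $p_\psi=0$ gives $\dot\psi=-\dot\varphi\cos\theta/(1+\varepsilon^2)$. Their drifts are therefore
$$\pm2\pi\Big(\frac{-1}{1+\varepsilon^2},\,0,\,1\Big)\quad\text{and}\quad\pm2\pi\Big(\frac1{1+\varepsilon^2},\,0,\,1\Big). \tag{11}$$

For $|z|\le\frac12$ and small $\delta,\varepsilon$, solve $2H=1$ for $p_\theta>0$. This gives $p_\theta=\mathcal F$, where $\mathcal F$ is a smooth function of $(z,\varphi,\xi,\cos\theta,\varepsilon,\delta)$ that does not depend on $\varphi$ when $\delta=0$. So there is a constant $c\ge1$ with
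$$|\mathcal F_\varphi|,\ |\mathcal F_{\varphi\varphi}|,\ |\mathcal F_{\varphi z}|\le c\delta,\qquad |\mathcal F_{zz}|\le c .$$
Fix $r=1/(16c)$, and require $c\delta\le r/16$.

*(b) Near gimbal lock.* Substitute $\theta=\varepsilon\vartheta$ and $p_\varphi=\varepsilon P$, and use the time $t/\varepsilon$. The equations remain Hamiltonian and are smooth in $(\varepsilon,\delta)$ at $(0,0)$, where
$$2H=p_\theta^2+P^2/(1+\vartheta^2).$$
In this limit the orbits $\vartheta=0$, $P=\pm1$ are hyperbolic, with unstable manifolds $P=\pm1$, $p_\theta=\vartheta/\sqrt{1+\vartheta^2}$.

Put $\vartheta_0=2/r$. By (H1), for small $(\varepsilon,\delta)$ the orbits $\Gamma_0^\pm$ are hyperbolic. Each of their unstable manifolds crosses $\theta=\varepsilon\vartheta_0$, with $p_\theta>0$, in a graph $z=z(\varphi)$ over the whole circle. This graph satisfies $|z|\le r$ and $|dz/d\varphi|\le r$.

*(c) Away from gimbal lock.* With $\theta$ as independent variable, $d\varphi/d\theta=-\mathcal F_z/\rho$ and $dp_\varphi/d\theta=\mathcal F_\varphi$. Put $d\tau=d\theta/\rho$, and let $S=dz/d\varphi$ be the slope of the transported graph. Then
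$$\begin{aligned}
\varphi_\tau&=-\mathcal F_z,\qquad z_\tau=-\xi\cos\theta\,z+\mathcal F_\varphi,\\
S_\tau&=-\xi\cos\theta\,S+\mathcal F_{\varphi\varphi}+2\mathcal F_{\varphi z}S+\mathcal F_{zz}S^2 .
\end{aligned} \tag{12}$$
For $\varepsilon\vartheta_0\le\theta\le\pi/4$ we have $\xi\cos\theta\ge\frac12$. By the choice of $r$ and $\delta$, the box $|z|,|S|\le r$ is forward invariant. Both unstable manifolds therefore remain graphs, with $(z,S)$ in this box, up to $\theta=\pi/4$. Moreover, along a given orbit, the difference of two solutions $S$ in the box contracts at rate at least $\frac14$ in $\tau$.

*(d) The limit $\varepsilon\to0$.* Fix $\delta>0$ small. At $\varepsilon=0$ and for $0<\theta<\pi$, (10) reads
$$2H=p_\theta^2+\frac{p_\varphi^2}{\sin^2\theta}+\frac{\delta}{1-\delta}\,(p_\theta\cos\varphi-p_\varphi\cot\theta\sin\varphi)^2. \tag{13}$$
The bracket is a component of angular momentum on the unit sphere with polar coordinates $(\theta,\varphi)$. So (13) defines a smooth metric on that sphere, close to the round one. The geodesics leaving the pole $\theta=0$ first cross the circles $\theta=\pi/4$ and $\theta=\pi/2$ in smooth graphs over $\varphi$, since they do so for $\delta=0$. Write the second graph as $p_\varphi=\Pi(\varphi)$.

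Take any sequences $\varepsilon_i\to0$ and $\varphi_i\to\varphi_*$. Consider the solutions of (12) on the unstable manifold of $\Gamma_0^+$ that have $\varphi=\varphi_i$ at $\theta=\pi/4$. Every subsequence has a further subsequence converging, locally uniformly on $0<\theta\le\pi/4$, to a solution with $\varepsilon=0$ that stays in the box.

On this limit, $\dot\theta$ is bounded below by a positive constant. It is thus a geodesic leaving the pole, and so is determined by $\varphi_*$. Its $\tau$-interval is infinite in the past, so the contraction in (c) determines $S$ as well.

The graphs at $\theta=\pi/4$ and their slopes therefore converge uniformly. That is, they converge in $C^1$ to the graph of geodesics from the pole. The same argument applies to $\Gamma_0^-$. Between $\pi/4$ and $\pi/2$ the flow is smooth in $\varepsilon$. Hence both unstable manifolds cross $\theta=\pi/2$ in graphs that converge in $C^1$ to $p_\varphi=\Pi(\varphi)$.

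*(e) Transversality.* The meridian $\varphi=p_\varphi=0$, on which $p_\theta=\sqrt{1-\delta}$, is a geodesic of (13). Thus $\Pi(0)=0$. Linearising along it, with $\bar p=p_\varphi/\sqrt{1-\delta}$, gives
$$\frac{d\varphi}{d\theta}=\frac{(1-\delta)\bar p}{\sin^2\theta}-\delta\varphi\cot\theta,\qquad \frac{d\bar p}{d\theta}=\delta\varphi+\delta\bar p\cot\theta .$$
The transverse displacement $J=\varphi\sin\theta$ then satisfies
$$J_\theta=(1-\delta)\Big(\frac{\bar p}{\sin\theta}+\varphi\cos\theta\Big),\qquad J_{\theta\theta}=-(1-\delta)^2J .$$
Geodesics from the pole correspond to multiples of $J=\sin((1-\delta)\theta)$. Evaluating at $\theta=\pi/2$ yields
$$\frac{d\Pi}{d\varphi}(0)=\sqrt{1-\delta}\,\tan(\pi\delta/2)\ne0 .$$

The map $(\theta,p_\varphi)\mapsto(\pi-\theta,-p_\varphi)$ preserves $H$ and reverses time. So the stable manifolds of $\Gamma_\pi^\pm$ cross $\theta=\pi/2$ in graphs that converge in $C^1$ to $p_\varphi=-\Pi(\varphi)$. The graphs of $\Pi$ and $-\Pi$ meet transversally at $\varphi=0$. For small $\varepsilon$, there is therefore a transversal heteroclinic orbit from each of $\Gamma_0^\pm$ to each of $\Gamma_\pi^\pm$, along which $\theta$ increases by $\pi$.

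*(f) Drifts.* The two reflections in (a) give transversal heteroclinic orbits in both directions between $\theta=0$ and $\theta=\pi$, with either sign of the increment $\pm\pi$ of $\theta$. By (H2), the four closed orbits are pairwise connected. By (H3), they are also connected to two hyperbolic closed orbits whose drifts have second components $2\pi$ and $-2\pi$. The vectors (11) positively span the plane $q_2=0$. So the six drifts contain $0$ in the interior of their convex hull. ∎

## III. THE MAIN RESULT

Theorem 5 applies to every steerable robot, and hence to the open set of arms in Lemma 4. The robot is fixed before the controller is chosen, and the controller may have any order.

**Theorem 5.** *Let the robot (1) be steerable, and let $K$ be any proper real-rational controller.*

*I. If the loop is ultimately bounded, and in particular if it is GAS, then $-K(s)/s$ is positive real. Consequently, $K$ has no pole at the origin or in $\Re s>0$, it satisfies (3) away from its poles, and $K(0)=K(0)^T\le0$.*

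*II. Let $K\in\mathscr{RH}_\infty$ and $K(0)+K(0)^T<0$. Then*
$$\text{all solutions are bounded}\iff K\in\mathscr C .$$

*III. Suppose that $K(j\omega)$ is finite and $K(j\omega)-K(j\omega)^*$ is nonsingular for all $\omega\in(0,\infty)$. Suppose also that $K(0)$ is nonsingular if it is finite. Then the loop is GAS if and only if $K\in\mathscr C_s$, $K(0)<0$, and $K(0)q=g(q)$ has exactly one solution.*

*Proof.* I. By Lemma 3, inequality (3) holds wherever $K(j\omega)$ is finite. Regard the controller as a system with state $(q,x)$, input $\dot q$ and output $-u$. This system is controllable because $(A,B)$ is. Its transfer matrix is $G(s)=-K(s)/s$, and
$$G(j\omega)+G(j\omega)^*=\frac{j[K(j\omega)-K(j\omega)^*]}{\omega}\ge0 .$$

We use the Kalman–Yakubovich–Popov lemma in the following form [12]. If a controllable system satisfies this inequality at all frequencies that are not eigenvalues of its state matrix, then there is a real quadratic form $Q$ in the state, possibly indefinite, whose derivative is at most the product of input and output. Thus
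$$\dot Q\le-\dot q^Tu \tag{14}$$
for every input. It follows that $V=H+U+Q$ is nonincreasing along the loop.

Ultimate boundedness now forces $V$ to be bounded below on the whole state space. Since $U$ grows at most linearly, this gives $Q\ge0$.

Let $\Re s>0$, with $s$ not a pole of $K$, and let $h\in\mathbb C^3$. Apply (14) to the real and imaginary parts of the controller trajectory $(h,(sI-A)^{-1}Bh)\exp(st)$, and add the results. The left side is a nonnegative multiple of $\Re s$, so
$$0\le-\Re(\bar s\,h^*K(s)h)=|s|^2\,\Re(h^*G(s)h).$$
The real part of a scalar rational function changes sign near any pole. Hence $G$ has no pole in $\Re s>0$ and is positive real. A pole of a positive real matrix at the origin is simple and has a symmetric positive semidefinite residue [13]. Here that residue is $-K(0)$.

II. If $K\in\mathscr C$, then $K(0)$ is symmetric, and Lemma 1 applies. Otherwise Lemma 3 gives an unbounded solution.

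III. Sufficiency is Lemma 1. For necessity, Part I and the hypotheses give $K\in\mathscr C_s$ and $K(0)<0$. The equilibria of the loop then correspond one-to-one to the solutions of $K(0)q=g(q)$. ∎

The converse negative imaginary theorems of Khong, Zhao and Lanzon [14] do not imply this result. They assume that the controller stabilises a whole class of linear plants, so a destabilising plant can be chosen after the controller is known. In Theorem 5 there is only one plant, and its linearisation is stabilised by many controllers that violate (3). The different motions of one robot take the place of the uncertainty class.

The following corollary answers the regulation question raised in the Introduction.

**Corollary 6.** *Let the robot (1) be steerable.*

*I. If $g(0)\neq0$, there is no controller (2) for which every solution converges to an equilibrium with $q=0$.*

*II. If $K(s)=-K_i/s+O(1)$ as $s\to0$, with $K_i>0$, then the loop has exponentially growing solutions. This includes every tuning of the PI²D regulator and of PID with a filtered derivative.*

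*III. No strictly proper controller makes the loop ultimately bounded. This includes every linear observer-based controller without direct feedthrough.*

*Proof.* I. An equilibrium with $q=0$ satisfies $Ax=0$ and $Cx=g(0)$. By observability there is at most one, so convergence to it implies ultimate boundedness. By Theorem 5, $A$ is then nonsingular. Hence $x=0$ and $g(0)=0$.

II. For real $h\neq0$ and small $\omega>0$, we have $\Im(h^TK(j\omega)h)=h^TK_ih/\omega+O(1)>0$. Apply Lemma 3.

III. Otherwise $G=-K/s$ is positive real and is $O(s^{-2})$ at infinity. A nonzero rational function with such decay has negative real part somewhere in $\Re s>0$. So $h^*Gh\equiv0$ for every $h\in\mathbb C^3$, and $K=0$. But then $H+U$ is conserved, which rules out ultimate boundedness. ∎

## IV. ILLUSTRATIVE EXAMPLE

Consider a wrist from Lemma 4 with its centre of mass at the wrist centre and no load, so that $g=0$. At each joint, use a proportional term, a filtered derivative and a leaky integrator:
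$$K(s)=-\Big(k_p+\frac{k_ds}{s+a}+\frac{k_i}{s+b}\Big)I,\qquad k_p,k_d,k_i>0,\quad 0\le b<a .$$
A direct computation gives
$$j[K(j\omega)-K(j\omega)^*]=2\omega\,\frac{(k_dab^2-k_ia^2)+(k_da-k_i)\omega^2}{(a^2+\omega^2)(b^2+\omega^2)}\,I .$$

If $k_i\le k_db^2/a$, then $K\in\mathscr C_s$ and $K(0)<0$, so Lemma 1 applies. If $k_i>k_db^2/a$, then (3) fails at low frequency, so Lemma 3 applies. Therefore
$$\text{the loop is GAS}\iff k_i\le\frac{k_db^2}{a},$$
and beyond this boundary there are exponentially growing solutions. The boundary involves neither $k_p$ nor the inertias. For a true integrator, $b=0$, no positive $k_i$ is admissible.

Linearisation does not reveal this boundary. Take $k_p=k_d=a=10$ and $b=1$, so that the loop is GAS exactly when $k_i\le1$. The linearised loop decouples along the eigenvectors of $M(0)$, whose eigenvalues are below $3$ by (9). It is stable at $k_i=1$, by Lemma 1 applied with constant inertia.

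For $k_i\geq1$, a root $j\omega$ of the linearised loop would require both
$$\omega^2=\frac{100(k_i-1)}{100-k_i}\qquad\text{and}\qquad 3\omega^2\ge k_p=10 .$$
These are incompatible when $k_i\le4$. So for $1<k_i\le4$ the set point is locally exponentially stable, while other solutions of the same loop diverge exponentially.

## V. CONCLUSIONS

For an open set of three-joint arms, the linear position-feedback controllers that give global stability have been characterised by the negative imaginary property and a DC gain condition. Integral action and strictly proper compensation are both excluded, whatever the order of the controller.

The characterisation of GAS is exact except in the borderline cases where $-K(s)/s$ is positive real but $K$ has a pole on the imaginary axis, a singular DC gain, or equality in (3) in some direction. The divergent solutions start far from the set point, and no claim is made about the measure of their initial conditions. Two questions remain: (a) which other arms are steerable; and (b) what exact condition replaces (3) when joint friction is large or unfiltered velocity feedback is used.
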